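\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{rem1}{Remark}[section]
\newtheorem{lem1}{Lemma}[section]
\newtheorem{cor1}{Corollary}[section]
\newtheorem{prop1}{Proposition}[section]
\newtheorem{thm1}{Theorem}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Equipartition of energy for large periodic solutions of KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study how the energy of a large periodic solution of KdV is shared among its Fourier modes in the long run. For smooth initial data $Aq$ with $A\to\infty$, the energy spreads over about $A^{1/2}$ modes. Under a nondegeneracy condition on $q$, every fixed mode receives the same mean energy $T(q)A^{3/2}$, with $T(q)$ explicit, and the rescaled solution converges in law to white noise. If $q$ has a single well, equipartition extends to the first $A^{1/2}(\log A)^{-14}$ modes. Returns to the initial state have frequency at most $e^{-c\sqrt A}$. Means are taken over the invariant torus of the solution; for generic data they are time averages. The proofs rest on an exact formula for the mean energy spectrum.

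\noindent Mathematics Subject Classification (2020): 35Q53, 37K10, 37K15, 34L20, 60F05
\end{abstract}

\section{Introduction}

Let $u(t,x)$ solve the Korteweg-de Vries equation (KdV)
\begin{equation}\label{kdv}
\partial_tu=-\partial_x^3u+6u\partial_xu
\end{equation}
on $\mathbb T=\mathbb R/\mathbb Z$, with initial data in the space $H^\infty_0$ of smooth real functions of mean zero. The energy $\sum_n|\hat u_n(t)|^2$ is conserved. How is it shared among the modes in the long run? Fermi, Pasta and Ulam \cite{FPU} asked this for chains of particles, and Kappeler, Schaad and Topalov \cite{KST} took up the question for KdV. They proved that the modes beyond a threshold, which depends on the size of the data, nearly keep their amplitudes for all time. The exchange of energy takes place below that threshold, and this is the range treated here.

We fix a profile $0\ne q\in H_0^\infty$ and consider the data $u(0)=Aq$ with $A$ large. Simulations of chains show the energy settling on a packet of low modes, which take roughly equal shares \cite{BGG}. Our aim is to prove such a statement for KdV.

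The solution moves on the torus $\Iso(Aq)$ of all potentials $p$ for which $-\partial_x^2+p$ has the same periodic spectrum as $-\partial_x^2+Aq$. Denote by $\PP$ the Haar measure of this torus and by $\E$ the corresponding expectation. The mean energy of the $n$'th mode is
\[E_n(A):=\E\,|\hat p_n|^2 .\]
If the KdV frequencies are rationally independent, then $\E$ is the time average along the solution; see Corollary \ref{cor}. Put
\[\alpha(\lambda)=\int_0^1\!\sqrt{(q-\lambda)_+}\,dx,\quad
\rho(\lambda)=\frac1\pi\int_0^1\!\sqrt{(\lambda-q)_+}\,dx,\quad
T=T(q)=16\int_{\mathbb R}\alpha^2\,d\rho .\]
Then $0<T<\infty$. The \emph{wells} at level $\lambda$ are the components $W$ of $\{q<\lambda\}$, and the period of $W$ is $\int_W(\lambda-q)^{-1/2}dx$. We call $q$ \emph{admissible} if it has finitely many critical points and, for almost every $\lambda$, the periods of any two different wells have an irrational quotient. We say that $q$ has a \emph{single well} if it has exactly two critical points. Such a profile is admissible. We write $\|p\|^2_{H^s}=\sum_{n\neq0}|n|^{2s}|\hat p_n|^2$.

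\begin{thm1}\label{thmA}
Let $q$ be admissible. As $A\to\infty$,
\begin{itemize}
\item[(i)] $E_n(A)=(T+o(1))A^{3/2}$ for every $n\ne0$;
\item[(ii)] for any $s>1/2$, the law of $A^{-3/4}p$ under $\PP$ converges in $H^{-s}$ to white noise of intensity $T$ and zero spatial mean. That is, the limiting Fourier coefficients with $n\ge1$ are independent, rotation invariant complex Gaussians of variance $T$.
\end{itemize}
\end{thm1}

\begin{rem1}
A nonzero real analytic profile is admissible unless two of its wells have proportional periods on a whole interval of levels. Some condition of this kind is needed: if $q$ has period $1/2$, then $E_n(A)=0$ for all odd $n$.
\end{rem1}

\begin{rem1}
The constant $T$ depends only on the distribution of the values of $q$. In particular the low modes retain no memory of which of them were excited at $t=0$.
\end{rem1}

Our second result shows that the spectrum stays flat far beyond any fixed mode.

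\begin{thm1}\label{thmB}
Let $q$ have a single well. As $A\to\infty$,
\[\frac1N\sum_{n=1}^N E_n(A)=(T+o(1))A^{3/2}\]
uniformly for $1\le N\le A^{1/2}(\log A)^{-14}$.
\end{thm1}

The total energy is $A^2\|q\|_{L^2}^2$, so this range is optimal up to the logarithm. The next result requires no condition on the profile.

\begin{thm1}\label{thmC}
For any $q\in H_0^\infty$ there are $c,C>0$ such that for all $A,N\ge1$ and $\delta>0$,
\begin{itemize}
\item[(i)] $\sum_{|n|\le N}E_n(A)\le CNA^{3/2}$ and $\sum_{|n|>N}E_n(A)\le CN^{-2}A^3$;
\item[(ii)] $\PP\big(\|p\|_{H^{-1}}\ge\delta A\big)\le\sqrt2\,\exp(-c\,\delta^2A^{1/2})$.
\end{itemize}
\end{thm1}

By (i), all but an arbitrarily small fraction of the energy is carried by modes with $|n|$ comparable to $A^{1/2}$. Since $\|Aq\|_{H^{-1}}$ is of order $A$, (ii) says that the recurrence seen by Zabusky and Kruskal \cite{ZK} is exponentially rare at large amplitude. The power $A^{1/2}$ in (ii) is sharp; see Remark \ref{sharp}. These theorems describe individual solutions in the following sense.

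\begin{cor1}\label{cor}
Suppose that the numbers $|\hat q_n|^2$, $n\ge1$, are linearly independent over $\mathbb Q$. This holds on a dense $G_\delta$ subset of $H^\infty_0$. Then for all but countably many $A$, the solution of \eqref{kdv} with $u(0)=Aq$ satisfies
\[\lim_{\tau\to\infty}\frac1\tau\int_0^\tau f(u(t))\,dt=\E f\]
for every continuous $f$ on $\Iso(Aq)$. Hence Theorems \ref{thmA}--\ref{thmC}, under their respective hypotheses, hold for time averages.
\end{cor1}

\begin{rem1}
We do not estimate the averaging time, and we do not determine the shape of the spectrum where $|n|$ is comparable to $A^{1/2}$. Theorems \ref{thmA}--\ref{thmC} apply to the profile $\cos2\pi x$ of \cite{ZK}, but Corollary \ref{cor} covers only generic small perturbations of it.
\end{rem1}

The main ingredient is an exact formula. Let $\mu_1<\mu_2<\dots$ be the Dirichlet eigenvalues of $-\partial_x^2+p$ on $[0,1]$, and let $g_k$ be the real normalized eigenfunctions. Define the Floquet exponents $\kappa_k$ and the functions $\vartheta_k$ by
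\[\kappa_k=\log\Big|\frac{g_k'(1)}{g_k'(0)}\Big|,\qquad
\vartheta_k(x)=1+(e^{2\kappa_k}-1)\int_0^xg_k^2 .\]
The map $F_k:p\mapsto p-2(\log\vartheta_k)''$ reverses the sign of $\kappa_k$. It fixes all $\mu_l$ and all other $\kappa_l$ \cite{PT}.

\begin{thm1}\label{thmD}
On the isospectral torus of any potential in $H^\infty_0$,
\begin{itemize}
\item[(i)] each $F_k$ preserves $\PP$;
\item[(ii)] $\sum_k\kappa_k=\frac12\int_0^1(\frac12-x)p(x)\,dx$;
\item[(iii)] $\displaystyle\E\Big(\int_0^xp\Big)^2=4\sum_{k}\E\big[\kappa_k(\log\vartheta_k)'(x)\big]$ for $0\le x\le1$.
\end{itemize}
\end{thm1}

Items (i) and (ii) follow quickly from classical facts; (iii) appears to be new. It determines every $\E|\hat p_n|^2$, and all its terms are nonnegative. It therefore converts a problem on fluctuations into a law of large numbers. To prove that law, we show that $g_k$ is localized with an exactly known rate of decay, and that the centres of localization are uniformly distributed.

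\vspace{.3cm}
\noindent{\em Related results:}
The problem of describing solutions with large data is raised in \cite[Section 3.4]{HK}. After rescaling it is the small dispersion problem. Lax and Levermore \cite{LL} and, for periodic data, Venakides \cite{V} computed the weak limit of $u/A$ on times of order $1/A$ for special profiles. Our results concern infinite time averages and the finer scale $A^{3/4}$. Bambusi and Ponno \cite{BP} used KdV at fixed amplitude to prove that the packet of the Fermi-Pasta-Ulam chain has an exponential tail over long times. We know of no earlier proof of equipartition inside the packet.

That deterministic data should produce a statistical state was argued heuristically by Gurevich, Mazur and Zybin \cite{GMZ}. The formula for $T$ has the form predicted for static covariances by the generalized hydrodynamics of soliton gases \cite{BDE}. Rigorous hydrodynamic results for the Toda lattice with random data are due to Aggarwal \cite{Ag} and Aggarwal and Nicoletti \cite{AN}; in \cite{Ag}, as here, centres of localization serve as positions of solitons. White noise is invariant under KdV \cite{QV}, but here it emerges from one smooth datum. Our proof of Gaussianity is an instance of Stein's method \cite{St}.

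\noindent Section 2 collects known facts and semiclassical estimates. Theorem \ref{thmD} is proved in Section 3. Sections 4 and 5 contain the law of large numbers, and Section 6 the proofs of Theorems \ref{thmA}--\ref{thmC}. Corollary \ref{cor} is proved in Appendix A, and a counting lemma in Appendix B.

\noindent We use the following notation from now on. Put
\[\e=A^{-1/2},\qquad \ell=\log(1/\e),\qquad v=p/A,\qquad L=-\e^2\partial_x^2+v .\]
Thus $v$ ranges over $\mathcal I=A^{-1}\Iso(Aq)$, which contains $q$. Eigenvalues refer to $L$; the quantities $g_k,\kappa_k,\vartheta_k$ are unaffected by the rescaling. The periodic and antiperiodic eigenvalues are $\lambda_0<\lambda_1\le\lambda_2<\dots$. The $k$'th gap $[\lambda_{2k-1},\lambda_{2k}]$ contains $\mu_k$, and the intervals $[\lambda_{2k},\lambda_{2k+1}]$ are the bands.

Let $M(x',x;z)$ be the matrix carrying $(\psi,\e\psi')$ from $x$ to $x'$ when $L\psi=z\psi$, and let $\|M\|$ be the largest modulus of its entries. Let $y_2(x,z)$ be the solution with $y_2(0)=0$, $\e y_2'(0)=1$. Denote by $\Delta(z)$ the trace of $M(1,0;z)$ and by $\Gamma(z)$ the logarithm of its spectral radius. Neither depends on $v\in\mathcal I$. If $h_k$ is the maximum of $\Gamma$ on the $k$'th gap, then $|\kappa_k|=\Gamma(\mu_k)\le h_k$. Finally,
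\[r_k=(g_k^2+\e^2g_k'^2)^{1/2},\qquad P_k(x)=\int_0^{\min(x,1)}g_k^2 .\]
Constants may depend on $q$ and on the bounded sets in which spectral parameters vary, but not on $\e$, $v$ or $k$.

\section{Prerequisites}

We shall use four classical facts.

\smallskip\noindent
(F1) \cite{KP} The Birkhoff map $p\mapsto(z_n)$ is a homeomorphism of each Sobolev space $H^s_0$, $s\in\mathbb Z_{\ge0}$, onto a weighted $\ell^2$ space. It takes an isospectral set to a torus on which all $|z_n|$ are fixed, and $\PP$ is the product of the uniform measures on these circles. The KdV flow and translations rotate the $z_n$, and the KdV Hamiltonian is constant on the torus. Suppose that the set $S$ of open gaps is finite. Then the pairs $(\mu_k,\kappa_k)$, $k\in S$, identify the torus with the product of the ovals $2\cosh\kappa=|\Delta(\mu)|$. Its angles are
\begin{equation}\label{abel}
\theta_n=\sum_{k\in S}\pm\int_{\lambda_{2k-1}}^{\mu_k}\frac{f_n(\lambda)\,d\lambda}{\sqrt{\Delta^2(\lambda)-4}},\qquad n\in S .
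\end{equation}
The entire functions $f_n$ depend only on the spectrum, and the $k$'th sign is determined by that of $\kappa_k$.

\smallskip\noindent
(F2) \cite[Chapters 3 and 5]{PT} The quantities $\mu_k,\kappa_k$ and the maps $F_kv=v-2\e^2(\log\vartheta_k)''$ are continuous on $L^2$. The sequence $(\mu_k,\kappa_k)_{k\ge1}$ determines $v$. If $L\psi=z\psi$ with $z\ne\mu_k$, then
\begin{equation}\label{darboux}
\psi-\frac{\e^2(e^{2\kappa_k}-1)}{\mu_k-z}\,\frac{g_k(g_k\psi'-g_k'\psi)}{\vartheta_k}
\end{equation}
solves the same equation with potential $F_kv$. The $k$'th normalized eigenfunction of $F_kv$ is $e^{\kappa_k}g_k/\vartheta_k$.

\smallskip\noindent
(F3) \cite{MT,MO} One has $v(0)=\lambda_0+\sum_k(\lambda_{2k-1}+\lambda_{2k}-2\mu_k)$ and
\[\sqrt{\lambda_{2k}-\lambda_0}-\sqrt{\lambda_{2k-1}-\lambda_0}\le2\e h_k .\]

\noindent
(F4) \cite{JM} For $z=\lambda+i\eta$ with $\eta>0$, let $\psi_\pm$ be the Floquet solutions decaying at $\pm\infty$, with $\psi_\pm(0)=1$. The Weyl functions $m_\pm=\pm\e\psi_\pm'/\psi_\pm$ are periodic in $x$ and holomorphic in $z$. They satisfy $\im m_\pm>0$ and $\pm\e m_\pm'+m_\pm^2=v-z$. Moreover
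\begin{equation}\label{thouless}
\partial_\eta\Gamma(\lambda+i\eta)=\int\frac{\eta\,dn(\nu)}{(\nu-\lambda)^2+\eta^2},
\end{equation}
where the measure $dn$ lives on the bands and gives mass one to each.

\smallskip
As functions of $z$, the entries of $M$ and $\Delta^2-4$ are entire of order at most $1/2$ and have only real zeros. They are therefore constant multiples of the products over their zeros, and their moduli increase with $\im z\geq0$.

By the min-max principle, the $k$'th gap lies in $\pi^2\e^2k^2+[\min q,\max q]$. Fix $R$ with $\pi^2R^2+\min q\ge\max q+1$. Call $k$ \emph{low} if $k\le R/\e$ and \emph{high} otherwise.

\begin{lem1}\label{basic}
\begin{itemize}
\item[(i)] If $k$ is low, then $|\mu_k|\le C$ and $h_k\le C/\e$. If $k$ is high, then $h_k\le C_Nk^{-N}$ for every $N$.
\item[(ii)] $\|v\|_{L^\infty}\le C$ for all $v\in\mathcal I$.
\item[(iii)] $\sum_{k\ \mathrm{low}}P_k(x)\le Cx/\e$.
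\item[(iv)] If $k$ is low, $I$ is an interval of length $\e$ and $x\in I$, then $\int_Ig_k^2$ is comparable to $\e r_k(x)^2$.
\end{itemize}
\end{lem1}

\begin{proof}
(i) We may compute $\Gamma$ with $v=q$. For low $k$ use Gronwall's inequality. In a high gap, $\lambda\ge\max q+1$ and $\e/\sqrt\lambda\le C/k$. For $k\geq k_N$, the WKB recursion starting from $i\sqrt{\lambda-q}$ gives a periodic function $m$ with
\[\e m'+m^2=q-\lambda+\mathcal R,\qquad \im m\ge c\sqrt\lambda,\qquad|\mathcal R|\le C_N(\e/\sqrt\lambda)^{N+1}.\]
For a real solution $\psi$, put $\chi=\e\psi'-m\psi$. Then $\e\chi'=-m\chi-\mathcal R\psi$ and $|\psi|\le|\chi|/\im m$. Hence the logarithmic derivative of $|\chi|^2/\im m$ is $O(|\mathcal R|/\e\sqrt\lambda)$. This bounds $\Gamma(\lambda)$. High indices $k<k_N$ occur only for $\e\geq R/k_N$ and are absorbed in $C_N$.

(ii) The low gaps lie in a bounded interval. By (i) and (F3), the high gaps have bounded total length. Apply the trace formula to the translates of $v$.

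(iii) For $\lambda=-\|v\|_{L^\infty}-1$, the diagonal Dirichlet Green's function $\sum_kg_k(x)^2/(\mu_k-\lambda)$ is at most $1/(2\e)$ by the maximum principle.

(iv) In the variable $x/\e$, the equation for $g_k$ has bounded coefficients.
\end{proof}

The growth of solutions is measured by the function
\[\phi(x,z)=\frac12\log\Big|\frac{\psi_-(x)}{\psi_+(x)}\Big| .\]
It is harmonic in $z$, and $\phi(x+1,z)=\phi(x,z)+\Gamma(z)$.

\begin{lem1}\label{weyl}
Let $z$ lie in a bounded set, $\eta=\im z>0$, and $\ell_z=\log(2+1/\eta)$. Then $c\eta\le\im m_\pm\le|m_\pm|\le C/\eta$ and $\log|\psi_\pm|=\mp\phi+O(\ell_z)$. For $x\le x'$,
\begin{equation}\label{clock}
\log\|M(x',x;z)\|=\phi(x',z)-\phi(x,z)+O(\ell_z).
\end{equation}
In particular $\phi$ is nondecreasing in $x$ up to $O(\ell_z)$.
\end{lem1}

\begin{proof}
By Lemma \ref{basic}(ii), the Weyl discs at $z=i$ for intervals of length $\e$ lie in a fixed compact subset of the upper half plane. The bounds on $m_\pm$ follow from the Schwarz-Pick lemma. The Wronskian $\psi_+\psi_-(m_++m_-)$ is constant, which gives the formula for $|\psi_\pm|$. The matrix $V$ with columns $(1,m_+)$ and $(1,-m_-)$ satisfies $\|V^{\pm1}\|\le C\eta^{-2}$, and $V(x')^{-1}MV(x)$ is diagonal with entries $\psi_\pm(x')/\psi_\pm(x)$. This proves \eqref{clock} with $|\phi(x')-\phi(x)|$ on the right. The modulus can be dropped because $|\psi_+|^2\im m_+$ is decreasing, by the Riccati equation.
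\end{proof}

Combining the two Floquet solutions, we have
\begin{equation}\label{y2}
y_2(x,z)=\frac{\psi_+(x)-\psi_-(x)}{m_+(0)+m_-(0)} .
\end{equation}

Extend $\alpha$ to the upper half plane by $\alpha(z)=\int_0^1\im\sqrt{z-q}\,dx$. Then $\alpha$ is continuous up to $\mathbb R$, and \eqref{thouless} holds with $\alpha,d\rho$ in place of $\Gamma,dn$. Weyl functions are continuous under bounded, locally uniform convergence of potentials. So for $v=q$ we have $m_+\to i\sqrt{z-q(x)}$ as $\e\to0$. As $\e\Gamma=-\int_0^1\re m_+$, it follows that $\e\Gamma\to\alpha$ locally uniformly in the upper half plane. Since $\Gamma$ increases with $\im z$,
\begin{equation}\label{upper}
\e\Gamma(\lambda)\le\alpha(\lambda)+o(1)\quad\text{uniformly on bounded subsets of }\mathbb R .
\end{equation}

Whenever $q$ is admissible, $J$ denotes a finite union of compact intervals of regular values of $q$ in $(\min q,\max q)$. Note that $\alpha\ge c>0$ on $J$. Near each of these intervals, label the wells $W_i(\lambda)$ and put $\rho_i(\lambda)=\frac1\pi\int_{W_i}\sqrt{\lambda-q}\,dx$. The $\rho_i$ are smooth and $\rho_i'>0$. We quote the Bohr-Sommerfeld rule \cite{HR}, in which the Floquet boundary condition plays no role because of the exponential decay of eigenfunctions outside the wells \cite{HS}.

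\begin{thm1}\label{BS}
Let $b_{ij}$ be the solution of $\rho_i(b)=\e(j+\frac12)$, $j\in\mathbb Z$. For small $\e$, the bands in a neighbourhood of $J$ correspond bijectively to the pairs $(i,j)$ with $b_{ij}$ near $J$, and each band lies within $O(\e^2)$ of its point $b_{ij}$.
\end{thm1}

Call $k$ \emph{regular} if the $k$'th gap meets $J$ and the gaps $k-1,k,k+1$ all have length at least $\e^{3/2}$.

\begin{lem1}\label{count}
Let $q$ be admissible and $\lambda$ lie in a small neighbourhood of $J$.
\begin{itemize}
\item[(i)] For any $d\ge1$, if $\nu$ runs over the Dirichlet eigenvalues or over the $\lambda_l$, then
\[\prod_{|\nu-\lambda|\ge\e^d}\Big(1+\frac{\e^2}{(\nu-\lambda)^2}\Big)\le C\e^{-Cd}.\]
\item[(ii)] For $\e\le\eta\le1$ one has $0\le\partial_\eta\Gamma(\lambda+i\eta)\le C/\e$. Moreover $\e\Gamma(\lambda+i\eta)\to\alpha(\lambda)$ uniformly as $\e\le\eta\to0$.
\item[(iii)] The number of gaps meeting $J$ whose index is not regular is $o(1/\e)$. If $q$ has a single well, it is zero for small $\e$.
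\end{itemize}
\end{lem1}

\begin{proof}
For $r\ge\e$, at most $Cr/\e$ bands meet $[\lambda-r,\lambda+r]$. This follows from Theorem \ref{BS} for small $r$ and from the min-max principle otherwise. Dyadic summation gives (i) and, by \eqref{thouless}, the bound in (ii). That bound and the convergence $\e\Gamma\to\alpha$ at fixed height give the rest of (ii). Item (iii) is proved in Appendix B.
\end{proof}

\section{Proof of Theorem \ref{thmD}}

When $k$ is fixed we write $\tilde f=f\circ F_k$. Extend $g_k$ to $\mathbb R$ as a solution, so that $g_k(x+1)=\pm e^{\kappa_k}g_k(x)$. Summing a geometric series gives
\begin{equation}\label{tail}
\vartheta_k(x)=|e^{2\kappa_k}-1|\cdot
\begin{cases}\int_x^\infty g_k^2,&\kappa_k<0,\\[2pt]\int_{-\infty}^xg_k^2,&\kappa_k>0.\end{cases}
\end{equation}
Hence $\vartheta_k(x+1)=e^{2\kappa_k}\vartheta_k(x)$, and $F_kv$ is smooth, periodic and of mean zero. Applied to $\psi_\pm$, formula \eqref{darboux} yields
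\begin{equation}\label{beta}
\tilde\psi_\pm=(1+\beta_\pm)\psi_\pm,\qquad
\beta_\pm=-\frac{\e(e^{2\kappa_k}-1)\,g_k\,(\pm m_\pm g_k-\e g_k')}{(\mu_k-z)\vartheta_k}.
\end{equation}
The functions $\beta_\pm$ are periodic and vanish at $0$. So $F_k$ preserves the Floquet multipliers and maps $\mathcal I$ to itself. From $\tilde g_k=e^{\kappa_k}g_k/\vartheta_k$ one computes $\tilde\vartheta_k=1/\vartheta_k$. Thus $F_k$ is an involution which leaves $\kappa_k\log\vartheta_k$ unchanged.

\begin{proof}[Proof of Theorem \ref{thmD}]
(i) Suppose first that only the gaps in a finite set $S$ are open. Outside the null set where some $\kappa_k$, $k\in S$, vanishes, the torus consists of $2^{|S|}$ sheets with coordinates $(\mu_k)_{k\in S}$. By \eqref{abel}, the density of $\PP$ on each sheet is a fixed constant times
\[|\det(f_n(\mu_k))|\prod_{k\in S}(\Delta^2(\mu_k)-4)^{-1/2}.\]
It is the same on all sheets, and $F_k$ only permutes the sheets. In general, replace the $z_n$ with $|n|>N$ by $0$. By (F1), the Haar measures of the resulting tori converge weakly to $\PP$ as $N\to\infty$. Since $F_k$ is continuous, it preserves $\PP$.

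(ii) The coordinates $(\mu_k,\kappa_k)$ are a homeomorphism of the compact set $\mathcal I$ onto its image. So the $F_k$ generate a continuous action of the group $\{\pm1\}^{\mathbb N}$ of all sign changes, which preserves $\PP$. Changing all signs gives the reflection $v(x)\mapsto v(1-x)$. Put
\[Y=\frac1{2\e^2}\int_0^1\Big(\frac12-x\Big)v(x)\,dx .\]
Since $\vartheta_k'$ vanishes at $0$ and $1$, integration by parts gives $\tilde Y-Y=-\log\vartheta_k(1)=-2\kappa_k$. Changing the signs one after another we obtain $-Y=Y-2\sum_k\kappa_k$. The series converges uniformly by Lemma \ref{basic}(i).

(iii) Let $Y(x)$ be the value of $Y$ at $v(\cdot+x)$. This periodic function has mean zero, and
\begin{equation}\label{Y}
v=-2\e^2Y'.
\end{equation}
Put $Z=Y(x)-Y(0)$. By translation invariance $\E Y(x)^2=\E Y(0)^2$, so $\E Z^2=-2\E[Y(0)Z]$. By \eqref{Y}, $\tilde Z-Z=(\log\vartheta_k)'(x)$. Hence, by (i),
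\[\E[\kappa_kZ]=\tfrac12\E[\kappa_k(Z-\tilde Z)]=-\tfrac12\E[\kappa_k(\log\vartheta_k)'(x)].\]
Sum over $k$ and use $\int_0^xp=-2Z$.
\end{proof}

It follows that $\PP$ is the law of $\sigma\cdot v$, where $v$ has law $\PP$ and $\sigma=(\sigma_k)$ is an independent sequence of independent fair signs. To estimate the effect of one sign change, introduce the periodic function
\[b_k=\e\,|e^{2\kappa_k}-1|\,r_k^2/\vartheta_k .\]

\begin{lem1}\label{theta}
\begin{itemize}
\item[(i)] For low $k$, $b_k\le C$ and $|(\log\vartheta_k)'|\le C/\e$. For high $k$, $b_k\le C_Nk^{-N}$.
\item[(ii)] If $k$ is low, $\kappa_k<0$ and $\e\le x\le1$, then $|\log\vartheta_k(x)|\le C(x/\e)P_k(x)$.
\item[(iii)] $\sum_k\E\,b_k(x)\le C(1+x/\e)$ for $0\le x\le1$.
\end{itemize}
\end{lem1}

\begin{proof}
(i) For low $k$ combine \eqref{tail} with Lemma \ref{basic}(iv). For high $k$ use Lemma \ref{basic}(i) and the bound $\|g_k\|_{H^2[0,1]}\le Ck^2$, which follows from the equation.

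(ii) We have $1-P_k\le\vartheta_k\le1$. This settles the case $P_k(x)\le1/2$, and (i) settles the other case.

(iii) Let $k$ be low. If $\kappa_k<0$, then by Lemma \ref{basic}(iv),
\[b_k(x)\le C\Big(1-\frac{\vartheta_k(x+\e)}{\vartheta_k(x)}\Big)\le C(1-\vartheta_k(x+\e))\le CP_k(x+\e).\]
If $\kappa_k>0$, then $b_k(x)\le C(\vartheta_k(x+\e)/\vartheta_k(x)-1)$. By (i), this is at most $C(1-\tilde\vartheta_k(x+\e)/\tilde\vartheta_k(x))\le C\tilde P_k(x+\e)$. Since $\E\tilde P_k=\E P_k$, the claim follows from Lemma \ref{basic}(iii).
\end{proof}

\section{Asymptotics of $\phi$}

We show that $\phi$ is close to a linear function of $x$, even on short intervals and near the real axis. Put $D(x,z)=\phi(x,z)-x\Gamma(z)$. This function is periodic in $x$.

\begin{prop1}\label{variance}
For $z$ in a bounded set, $\eta=\im z>0$ and $0\le x\le1$,
\[\E\,D(x,z)^2\le C\eta^{-4}(1+x/\e).\]
\end{prop1}

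\begin{proof}
By \eqref{beta} and Lemma \ref{weyl}, $|\beta_\pm|\le C\eta^{-2}b_k$. As $F_k$ is an involution, $(1+\beta_\pm)(1+\tilde\beta_\pm)=1$, and so $\big|\log|1+\beta_\pm|\big|\le|\beta_\pm|+|\tilde\beta_\pm|$. Therefore
\begin{equation}\label{effect}
|D(x)-\tilde D(x)|\le C\eta^{-2}\big(b_k(x)+\tilde b_k(x)\big).
\end{equation}
Let $G=-\int_0^1D(s)\,ds$. Its value at $v(\cdot+x)$ is $G+D(x)$, so $\E D(x)^2=-2\E[GD(x)]$ by translation invariance. Reflection exchanges $\psi_+$ and $\psi_-$ and replaces $D(s)$ by $-D(-s)$. Hence $G$ is odd under the change of all signs, and $G(\sigma\cdot v)$ has mean zero in $\sigma$.

Fix $v$ and expand $G$ and $D(x)$ in martingale differences with respect to $\sigma_1,\sigma_2,\dots$. The $k$'th difference of a function $f$ is the conditional mean of $\frac12(f-f\circ F_k)$ given $\sigma_1,\dots,\sigma_k$. By orthogonality, after averaging over $v$,
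\[|\E[GD(x)]|\le\frac14\sum_k\ \sup_{\mathcal I}|G-G\circ F_k|\cdot\E|D(x)-D(x)\circ F_k| .\]
By \eqref{effect} and Lemma \ref{theta}(i), the suprema are at most $C\eta^{-2}$. Now apply \eqref{effect} and Lemma \ref{theta}(iii).
\end{proof}

In the next statement $\e\to0$, and $x$ may depend on $\e$.

\begin{prop1}\label{lln}
\begin{itemize}
\item[(i)] If $x\le1$ and $x/\e\to\infty$, then the measure $\frac\e x\sum_kP_k(x)\delta_{\mu_k}$ converges vaguely to $d\rho$ in probability.
\item[(ii)] Let $q$ be admissible, $\e\ell^{13}\le x\le1$ and $x^*=\min(3x,1)$. Then in probability
\[\frac1x\ \sup_{\lambda\in J}\ \sup_{0\le s\le x^*}\big|\e\phi(s,\lambda+i\e)-s\,\alpha(\lambda)\big|\to0 .\]
\end{itemize}
\end{prop1}

\begin{proof}
(i) By Proposition \ref{variance} and the mean value property, $\frac\e x\phi(x,z)\to\alpha(z)$ in probability, locally uniformly in the upper half plane. By \eqref{y2} and Lemma \ref{weyl}, the same holds for the harmonic function $\frac\e x\log|y_2(x,z)|$, and hence for its derivatives. Now
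\[\partial_\eta\log|y_2(x,z)|=\im\operatorname{tr}(L_{[0,x]}-z)^{-1},\]
where $L_I$ is the Dirichlet operator on $I$. The resolvents of $L_{[0,1]}$ and of $L_{[0,x]}\oplus L_{[x,1]}$ differ by an operator of rank at most one and norm at most $2/\eta$. So this trace differs from $\sum_kP_k(x)/(\mu_k-z)$ by at most $2/\eta$. Thus the Poisson integrals of our measures converge to those of $d\rho$, which implies the claim.

(ii) As $\phi$ is nondecreasing up to $O(\ell)$, it suffices to treat one point $s\le x^*$ at a time. Put $\eta=\ell^{-2}$, and let $D^*$ be the supremum of $|D(s,z)|$ over $z\in J+i[\eta,2\eta]$. Proposition \ref{variance} and the mean value property on discs of radius $\eta/2$ give
\[\E(D^*)^2\le C\eta^{-5}x/\e\le C\ell^{-3}(x/\e)^2 .\]
So $\ell D^*=o(x/\e)$ in probability.

To descend from height $\eta$ to height $\e$, we use the elementary inequality
\[\log\frac{t^2+\eta^2}{t^2+\e^2}\le C\ell\,\log\frac{t^2+4\eta^2}{t^2+\eta^2},\qquad t\in\mathbb R .\]
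Let $\Lambda(\eta')=\log\|M(s,0;\lambda+i\eta')\|$. Apply the inequality to the zeros of the entry of $M$ that is largest at $\lambda+i\eta$. This gives
\[0\le\Lambda(\eta)-\Lambda(\e)\le C\ell\,\big(\Lambda(2\eta)-\Lambda(\eta)\big).\]
By \eqref{clock} and Lemma \ref{count}(ii), the right side is at most $C\ell(x\eta/\e+D^*+\ell)$, which is $o(x/\e)$. Using \eqref{clock} again, $\phi(s,\lambda+i\e)=s\Gamma(\lambda+i\eta)+o(x/\e)$ uniformly in $\lambda\in J$. Lemma \ref{count}(ii) completes the proof.
\end{proof}

\section{Asymptotics of $\kappa_k$ and $\vartheta_k$}

Throughout this section $q$ is admissible and $\e$ is small. We first show that Dirichlet eigenvalues are rarely very close to each other.

\begin{lem1}\label{repulsion}
There is $d\geq2$ such that, with probability tending to one, $|\mu_l-\mu_k|\ge\e^d$ for all regular $k$ and all $l\ne k$.
\end{lem1}

\begin{proof}
We claim that for $z$ in a bounded subset of the upper half plane,
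\begin{equation}\label{weak}
\PP(|m_\pm(0,z)|\ge K)\le C/K .
\end{equation}
The function $w=1/m_+$ satisfies $\e w'=1-(v-z)w^2$. Hence $|\e w'-1|\le\frac12$ wherever $|w|\le w_0$, for some constant $w_0>0$. Suppose $|w|\le1/K\le w_0/4$ at some point. Within distance $\e w_0/2$ of that point, $\re w$ increases at a rate of at least $1/(2\e)$. So $\{|w|\le1/K\}$ has measure at most $4\e/K$ there, and at most $C/K$ in $[0,1]$. Translation invariance gives \eqref{weak} for $m_+$, and reflection gives it for $m_-$.

For regular $k$ and $|l-k|\ge2$, a gap of length at least $\e^{3/2}$ separates $\mu_k$ from $\mu_l$. It remains to consider two neighbours, say $\mu_k$ and $\mu_{k+1}$. Suppose $\mu_{k+1}-\mu_k<\delta:=\e^d$, and compare the points $z_1=\lambda_{2k}+i\delta$ and $z_2=\lambda_{2k}+i\e$. Two zeros of $y_2(1,\cdot)$ lie within $\delta$ of $\lambda_{2k}$, so
\[|y_2(1,z_1)|\le2(\delta/\e)^2|y_2(1,z_2)| .\]
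All zeros of $\Delta^2-4$ other than $\lambda_{2k},\lambda_{2k+1}$ are at distance at least $\e^{3/2}$ from $\lambda_{2k}$. By Lemma \ref{count}(i),
\[|\Delta^2(z_1)-4|\ge(\delta/\e)^2\e^{C}|\Delta^2(z_2)-4| .\]
By \eqref{y2}, $|m_+(0)+m_-(0)|=|\Delta^2-4|^{1/2}/|y_2(1,\cdot)|$. At $z_2$ this is at least $c\e$ by Lemma \ref{weyl}. Hence at $z_1$ it is at least $\e^{C_1}/\delta$, with $C_1$ independent of $d$. By \eqref{weak}, our event has probability at most $C\e^{d-C_1}$. Take $d=C_1+2$ and sum over the $O(1/\e)$ regular indices.
\end{proof}

Let $c_k\in[0,1]$ be a point at which $r_k$ is maximal.

\begin{lem1}\label{tent}
Let $\mu_k\in J$ and $|\mu_l-\mu_k|\ge\e^d$ for all $l\ne k$. Put $z=\mu_k+i\e$ and $\phi=\phi(\cdot,z)$. Then for $0\le x\le1$,
\begin{align}
\log r_k(x)&=-|\phi(x)-\phi(c_k)|+O(\ell),\label{t1}\\
\kappa_k&=2\phi(c_k)-\Gamma(z)+O(\ell),\label{t2}\\
-\log\vartheta_k(x)&=2\min\{(\phi(x)-\phi(c_k))_+,|\kappa_k|\}+O(\ell)\quad\text{if }\kappa_k<0 .\label{t3}
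\end{align}
\end{lem1}

\begin{proof}
By Lemma \ref{basic}(iv), $1\le r_k(c_k)\le C\e^{-1/2}$. Since the entries of $M$ increase with $\im z$, \eqref{clock} gives
\begin{equation}\label{real}
\|M(x',x;\mu_k)\|\le\e^{-C}e^{|\phi(x')-\phi(x)|}.
\end{equation}
This yields the lower bound in \eqref{t1}.

For the upper bound, the standard identity $\int_0^1y_2^2=\e^2y_2'(1)\,\partial_zy_2(1)$ at $z=\mu_k$ can be written as
\[r_k(0)r_k(1)=\big(\e\,|\partial_zy_2(1,\mu_k)|\big)^{-1}.\]
By the product representation and Lemma \ref{count}(i),
\[|y_2(1,z)|=\e|\partial_zy_2(1,\mu_k)|\prod_{l\ne k}\Big(1+\frac{\e^2}{(\mu_l-\mu_k)^2}\Big)^{1/2}\le\e^{-C}|\partial_zy_2(1,\mu_k)| .\]
On the other hand $\Gamma(z)\ge c/\e$ by Lemma \ref{count}(ii), so $|y_2(1,z)|\ge\e^Ce^{\Gamma(z)}$ by \eqref{y2}. Thus $r_k(0)r_k(1)\le\e^{-C}e^{-\Gamma(z)}$. For $x\le x'$, apply \eqref{real} on $[0,x]$ and on $[x',1]$. As $\phi(0)=0$ and $\phi(1)=\Gamma(z)$, we get
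\[r_k(x)r_k(x')\le\e^{-C}e^{-(\phi(x')-\phi(x))}.\]
Taking one of the two points to be $c_k$ proves \eqref{t1}. Then \eqref{t2} follows from $\kappa_k=\log r_k(1)-\log r_k(0)$.

For $x\le1-\e$, \eqref{t1} and Lemma \ref{basic}(iv) give
\[\log\int_x^1g_k^2=-2(\phi(x)-\phi(c_k))_++O(\ell).\]
If $\kappa_k<0$, then $\vartheta_k(x)$ lies between the maximum and the sum of $\int_x^1g_k^2$ and $e^{2\kappa_k}$. This proves \eqref{t3} for $x\le1-\e$. Both sides of \eqref{t3} vary by $O(\ell)$ on $[1-\e,1]$.
\end{proof}

We can now evaluate the sum in Theorem \ref{thmD}(iii). Define
\[\Xi(x)=\sum_k\kappa_k\log\vartheta_k(x),\qquad\Xi^-(x)=\sum_{\kappa_k<0}\kappa_k\log\vartheta_k(x).\]
The high indices contribute at most $2\sum_{k\ \mathrm{high}}h_k^2=O(\e^N)$ for every $N$. By Lemma \ref{theta}(ii) and Lemma \ref{basic},
\begin{equation}\label{crude}
\e^3\Xi^-(x)\le Cx^2,\qquad\e\le x\le1 .
\end{equation}
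This bound holds on all of $\mathcal I$, for every profile $q$ and every $\e\le1$.

\begin{prop1}\label{main}
Assume either that $x\in(0,1]$ is fixed, or that $q$ has a single well and $\e\ell^{13}\le x\le1$. Then as $\e\to0$,
\[\E\,\Big|\e^3\Xi^-(x)-\frac T8\int_0^xs(1-s)\,ds\Big|=o(x^2).\]
\end{prop1}

\begin{proof}
Passing to subsequences, we may assume that $x\to x_0\in[0,1]$. By \eqref{crude} it suffices to prove convergence in probability after division by $x^2$. All error terms below are meant in this sense.

We first discard some indices. By \eqref{upper}, Lemma \ref{theta}(ii) and Proposition \ref{lln}(i), the low indices with $\mu_k\notin J$ contribute to $\e^3\Xi^-(x)$ at most
\[C\e x\sum_{k\ \mathrm{low},\ \mu_k\notin J}(\alpha(\mu_k)+o(1))P_k(x)\le Cx^2\Big(\int_{\mathbb R\setminus J}\alpha\,d\rho+o(1)\Big).\]
Here $C$ does not depend on $J$. The measure $\alpha\,d\rho$ is finite, has no atoms and lives on $[\min q,\max q]$. So we can make the last integral as small as we wish by enlarging $J$. By Lemma \ref{count}(iii), only $o(x/\e)$ indices with $\mu_k\in J$ are not regular. Each contributes $O(\e x)$, so they are negligible too.

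Let $\mathcal G$ be the set of regular $k$ with $\mu_k\in J$. By Lemma \ref{repulsion}, we may assume that Lemma \ref{tent} applies to all $k\in\mathcal G$. Write $s^\circ=\min(s,x^*)$. By \eqref{t1}, Proposition \ref{lln}(ii) and the approximate monotonicity of $\phi$,
\[\e\log r_k(s)\le-c\,|s^\circ-c_k^\circ|+o(x),\qquad0\le s\le1,\]
uniformly in $k\in\mathcal G$. Since $x/\e\ge\ell^{13}$, it follows for fixed $0<\delta<a\le2$, $\delta\le1$, that
\begin{equation}\label{sandwich}
P_k((a-\delta)x)-\e^{10}\le\mathbf 1_{\{c_k\le ax\}}\le P_k((a+\delta)x)+\e^{10}.
\end{equation}
This has three consequences. By Lemma \ref{theta}(ii), the indices with $c_k>2x$ are negligible. By Lemma \ref{basic}(iii), only $O(x/\e)$ indices remain. Finally, by Proposition \ref{lln}(i),
\begin{equation}\label{centres}
\frac\e x\sum_{k\in\mathcal G,\ c_k\le x}\delta_{(\mu_k,\,c_k/x)}\to d\rho\otimes da\quad\text{weakly on }J\times[0,1].
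\end{equation}

Let $k\in\mathcal G$ and $c_k\le2x$. By \eqref{t2}, Proposition \ref{lln}(ii) and Lemma \ref{count}(ii),
\[\e\kappa_k=\alpha(\mu_k)(2c_k-1)+o(1).\]
Together with \eqref{t3}, this shows that the $k$'th contribution to $\e^2\Xi^-(x)$ is
\[2\alpha(\mu_k)^2(1-2c_k)_+\min\{(x-c_k)_+,(1-2c_k)_+\}+o(x).\]
Indeed, if $x_0>0$, an error $o(1)$ is also $o(x)$. If $x_0=0$, then $\kappa_k<0$ and the minimum in \eqref{t3} is its first argument, which is known up to $o(x/\e)$. Summing by means of \eqref{centres}, the contribution of $\mathcal G$ to $\e^3\Xi^-(x)$ is
\[2\int_J\alpha^2d\rho\int_0^x(1-2c)_+\min\{x-c,(1-2c)_+\}\,dc+o(x^2).\]
The minimum is the length of $\{s\le x:c\le s\le1-c\}$. By Fubini's theorem the inner integral equals $\int_0^xs(1-s)\,ds$. It remains to enlarge $J$.
\end{proof}

\section{Proof of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}

Put $e_n=\E|\hat v_n|^2=\e^4E_n(A)$. By translation invariance, different Fourier coefficients are uncorrelated. So
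\[V(x):=\E\Big(\int_0^xv\Big)^2=\sum_{n\ne0}e_n\,\frac{1-\cos2\pi nx}{2\pi^2n^2}.\]
Integrate the identity of Theorem \ref{thmD}(iii). Since $F_k$ preserves $\kappa_k\log\vartheta_k$ and reverses $\kappa_k$, we obtain
\begin{equation}\label{W}
\int_0^xV=\sum_{n\ne0}\frac{e_n}{2\pi^2n^2}\Big(x-\frac{\sin2\pi nx}{2\pi n}\Big)=4\e^4\,\E\,\Xi(x)=8\e^4\,\E\,\Xi^-(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC}]
(i) For $N\le1/\e$, take $x=1/N$ in \eqref{W}. All terms of the series are nonnegative, and those with $|n|\le N$ are at least $ce_nx^3$. By \eqref{crude},
\begin{equation}\label{packet}
\sum_{|n|\le N}e_n\le C\e N .
\end{equation}
For $N>1/\e$ this is trivial, as $\sum e_n=\|q\|_{L^2}^2$. Next, $\int_0^1(\frac{\e^2}2v'^2+v^3)$ is constant on $\mathcal I$. By Lemma \ref{basic}(ii), $\sum n^2e_n\le C\e^{-2}$. These two bounds are the assertions of (i).

(ii) Put $H=\sum h_k^2$, so that $H\le C\e^{-3}$. By Theorem \ref{thmD}, $Y=\sum\kappa_k$ is conditionally a sum with independent signs. Hence $\E e^{tY}\le e^{t^2H/2}$ for all real $t$. Averaging over a Gaussian $t$ gives $\E\exp(Y^2/4H)\le\sqrt2$. By translation invariance and Jensen's inequality,
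\[\E\exp\Big(\frac1{4H}\int_0^1Y(x)^2dx\Big)\le\sqrt2 .\]
By \eqref{Y}, $\int_0^1Y(x)^2dx=\|p\|_{H^{-1}}^2/(16\pi^2)$. Apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(i) By \eqref{W} and Proposition \ref{main}, $\e^{-1}\int_0^xV$ converges boundedly to $T\int_0^xs(1-s)\,ds$. For $n\neq0$,
\[\int_0^1V(x)\cos2\pi nx\,dx=-\frac{e_n}{2\pi^2n^2},\qquad\int_0^1x(1-x)\cos2\pi nx\,dx=-\frac1{2\pi^2n^2}.\]
Hence $e_n/\e\to T$.

(ii) Reflection turns $\kappa_k\log\vartheta_k(x)$ into $\kappa_k\log\vartheta_k(1)-\kappa_k\log\vartheta_k(1-x)$ and reverses the sign of $\kappa_k$. So $\Xi(x)-\Xi^-(x)$ has the same law as $\Xi^-(1)-\Xi^-(1-x)$. By Proposition \ref{main},
\begin{equation}\label{Xi}
\e^3\Xi(x)\to\frac T4\int_0^xs(1-s)\,ds\quad\text{in }L^1(\PP),
\end{equation}
and $\e^3\Xi$ is uniformly bounded.

Let $\chi\in H^\infty_0$ and $X_y=\e^{-1/2}\int_0^1v(x)\chi(x+y)\,dx$. All $X_y$ have the law of $X=X_0$. Put $\varphi(\xi)=\E e^{i\xi X}$. By \eqref{Y}, $X=2\e^{3/2}\int_0^1Y(y)\chi'(y)\,dy$. Translation invariance and Theorem \ref{thmD}(ii) give
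\[\E[Xe^{i\xi X}]=2\e^{3/2}\int_0^1\chi'(y)\sum_k\E[\kappa_ke^{i\xi X_y}]\,dy .\]
The map $F_k$ changes $X_y$ by
\[\delta_k=2\e^{3/2}\int_0^1(\log\vartheta_k)'(x)\chi'(x+y)\,dx=O(\e^{3/2}h_k),\]
where we used that $\vartheta_k$ is monotone. By Theorem \ref{thmD}(i), for bounded $\xi$,
\[\E[\kappa_ke^{i\xi X_y}]=\tfrac12\E[\kappa_ke^{i\xi X_y}(1-e^{i\xi\delta_k})]=-\tfrac{i\xi}2\E[\kappa_k\delta_ke^{i\xi X_y}]+O(\e^3h_k^3).\]
Since $\sum h_k^3\le C\e^{-4}$, it follows that
\[\E[Xe^{i\xi X}]=-2i\xi\int_0^1\chi'(y)\,\E\Big[e^{i\xi X_y}\int_0^1\e^3\Xi'(x)\chi'(x+y)\,dx\Big]dy+O(\e^{1/2}).\]
Integrate by parts in $x$ and use \eqref{Xi} together with
\[\int_0^1\!\!\int_0^1x(1-x)\chi'(y)\chi'(x+y)\,dx\,dy=-2\|\chi\|_{L^2}^2 .\]
We find $\varphi'(\xi)=-T\|\chi\|_{L^2}^2\,\xi\varphi(\xi)+o(1)$, locally uniformly in $\xi$. So $X$ converges in law to a centred Gaussian of variance $T\|\chi\|_{L^2}^2$.

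As $\e^{-1/2}v=A^{-3/4}p$ and $\chi$ is arbitrary, this identifies the finite dimensional limits. By \eqref{packet}, $\E\|\e^{-1/2}v\|^2_{H^{-s'}}$ is bounded for every $s'>1/2$. This gives tightness in $H^{-s}$.
\end{proof}

\begin{rem1}\label{sharp}
For admissible $q$, small $\delta$ and large $A$, the probability in Theorem \ref{thmC}(ii) is at least $\exp(-CA^{1/2})$. Indeed, $\sum\E\kappa_k^2=\E Y^2\ge c\e^{-3}$ by Theorem \ref{thmA}(i). In view of Lemma \ref{basic}(i), $\sum_{k\ \mathrm{low}}|\kappa_k|\ge c\e^{-2}$ with probability at least $c$. Given this event, all low $\kappa_k$ are nonnegative with probability at least $2^{-R/\e}$, and then $\e^2Y(0)\ge c$. Since $\e^2Y(x)$ is uniformly Lipschitz, $\|v\|_{H^{-1}}\ge c$.
\end{rem1}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA}(i), it suffices to consider sequences with $\e\to0$ and $N\to\infty$ in the stated range. The even measures
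\[\nu_\e=\frac1{\e N}\sum_{n\ne0}e_n\delta_{n/N}\]
satisfy $\nu_\e([-r,r])\le Cr$ for all $r>0$, by \eqref{packet}. Let $\nu$ be a vague limit point. For fixed $a>0$, the number $x=a/N$ eventually lies in $[\e\ell^{13},1]$. Multiply \eqref{W} by $N^2/\e$ and apply Proposition \ref{main}. In the limit,
\[\int_{\mathbb R}\frac1{2\pi^2\xi^2}\Big(a-\frac{\sin2\pi\xi a}{2\pi\xi}\Big)d\nu(\xi)=\frac T2\,a|a| .\]
The passage to the limit is justified because the integrand is continuous and $O(\xi^{-2})$. Both sides are odd in $a$, so the identity holds on $\mathbb R$. Differentiating three times in $a$, in the sense of distributions, we find $\hat\nu=T\delta_0$. Thus $\nu=T\,d\xi$, and $\nu_\e([0,1])\to T$. This is the assertion.
\end{proof}

\section{Appendix A}

We prove Corollary \ref{cor}. By \cite{KP}, the KdV frequencies $\omega_n$ are real analytic functions on $H^1_0$. In terms of the actions $I_n$, they have the expansion $\omega_n=(2\pi n)^3-6I_n+O(|I|^2)$. Furthermore, $I_n(Aq)=A^2|\hat q_n|^2/(2\pi n)+O(A^3)$ as $A\to0$. So for any finitely supported integer sequence $(j_n)\ne0$,
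\[\sum_nj_n\omega_n(Aq)=8\pi^3\sum_nj_nn^3-\frac{3A^2}\pi\sum_n\frac{j_n}n|\hat q_n|^2+O(A^3).\]
By hypothesis the coefficient of $A^2$ is nonzero. This analytic function of $A\in\mathbb R$ therefore has only countably many zeros. Hence, for all but countably many $A$, the frequencies are rationally independent. By the Kronecker-Weyl theorem, the flow on $\Iso(Aq)$ is then uniquely ergodic, which is the claim.

Each of the countably many rational relations among the $|\hat q_n|^2$ defines a closed, nowhere dense subset of $H_0^\infty$. So the hypothesis holds on a dense $G_\delta$ set.

\section{Appendix B}

We prove Lemma \ref{count}(iii). By Theorem \ref{BS}, a gap near $J$ of length less than $\e^{3/2}$ produces two points $b_{ij}$ at distance at most $2\e^{3/2}$. Points belonging to the same well are at least $c\e$ apart. This settles the case of a single well.

In general, fix two wells $i\ne i'$ and put $t_j=\rho_{i'}(b_{ij})/\e-\frac12$. Call $j$ exceptional if $t_j$ is within $C\e^{1/2}$ of an integer. It suffices to show that $o(1/\e)$ indices are exceptional.

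Let $\omega=\rho_{i'}'/\rho_i'$ be the quotient of the periods, and fix an integer $K$. For $1\le m\le K$,
\[t_{j+m}-t_j=m\,\omega(b_{ij})+O_K(\e).\]
So if $j$ and $j+m$ are both exceptional, then $m\,\omega(b_{ij})$ is within $C_K\e^{1/2}$ of an integer. As $\e\to0$, the closed set of levels at which this happens for some $m\le K$ decreases to a set on which $\omega$ is rational. That set has measure zero, since $q$ is admissible. The measures $\e\sum_j\delta_{b_{ij}}$ converge weakly to $\rho_i'\,d\lambda$. Hence only $o(1/\e)$ exceptional indices are followed by another one within $K$ steps. The remaining exceptional indices number at most $C/(K\e)+1$. Let $K\to\infty$.

\end{document}
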